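# The moduli space of self-gravitating affine vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complete non-compact solutions of the Einstein–Bogomol'nyi equations, which describe parallel self-dual cosmic strings. Below the critical total mass, a solution is uniquely determined by its holomorphic data and the scale of its cone at infinity. At the critical mass the end is a cylinder, and we determine exactly which circumferences occur. The results hold for any number of Higgs fields. The proof combines the method of Venugopalan and Xu, which upgrades compact convergence to convergence in a weighted norm, with a Bochner inequality for the linearized operator.

**Contents**

1. Introduction
2. Preliminaries
3. Proof of Main Theorem
4. Proof of Proposition 3.1
5. Proof of Proposition 3.2
6. Proof of Proposition 3.3

Appendix A. The exceptional strings

## 1. Introduction

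Vortices of the abelian Higgs model at critical coupling exert no static force on each other. Taubes [16, 13] made this precise: on the Euclidean plane, every finite effective divisor is the zero set of exactly one finite energy vortex. Xu [18] extended the classification to several Higgs fields. In cosmology a vortex is the cross-section of a cosmic string, and its energy curves the surface on which it lives. Linet [14] and Comtet–Gibbons [7] found that the first order equations survive the coupling to gravity. The resulting Einstein–Bogomol'nyi equations are also a dimensional reduction of the Kähler–Yang–Mills equations [1].

We ask whether Taubes' classification survives as well. Existence theorems go back to Yang [19]. To our knowledge, uniqueness for arbitrary zeros has remained open on non-compact surfaces, and so has the exact range of existence at the critical mass. We settle both questions.

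Fix an integer $n\ge1$ and a constant $a>0$, which is $4\pi$ times Newton's constant in suitable units. Let $(M,g)$ be a connected oriented surface with Gauss curvature $K_g$. Let $A$ be a unitary connection on a Hermitian line bundle $L\to M$, and let $\phi=(\phi_1,\dots,\phi_n)$ be sections of $L$. The equations are

$$
\bar\partial_A\phi=0,\qquad i*F_A=\tfrac12(1-|\phi|^2),\qquad K_g=a\Big(|\nabla_A\phi|^2+\tfrac12(1-|\phi|^2)^2\Big). \tag{1.1}
$$

The case $n=1$ is the classical one, and $n>1$ gives the semilocal strings of [9]. The flat solutions are the vacua, with $|\phi|=1$ and $\nabla_A\phi=0$. A **string** is a smooth solution for which $(M,g)$ is complete, non-compact and not flat. We impose no energy bound and no condition at infinity.

Let $\mathcal P_N$ be the set of polynomial maps $P:\mathbb C\to\mathbb C^n$ of degree $N$ whose leading coefficient is a unit vector. A string on $\mathbb C$ has **data** $(P,\Lambda)\in\mathcal P_N\times(0,\infty)$ if $g$ is conformal to $|dz|^2$, if $\phi=P$ in some holomorphic trivialization of $L$, and if

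$$
|\phi|\to1,\qquad g=(\Lambda+o(1))\,|z|^{-2aN}|dz|^2\qquad(z\to\infty).
$$

The data are unique up to multiplying $P$ by a phase. The end is asymptotic to a cone of angle $2\pi(1-aN)$ if $aN<1$, and to a cylinder of circumference $2\pi\sqrt\Lambda$ if $aN=1$. We call $P$, and any string with this polynomial, **exceptional** if $aN=1$ and $P=(z-p)^N\mathbf e$ for some $p\in\mathbb C$ and some unit vector $\mathbf e$.

Let $\mathcal M_N$ be the set of gauge equivalence classes of non-exceptional strings on $\mathbb C$ with data of degree $N$. A sequence in $\mathcal M_N$ converges in the **compact convergence topology** if, after gauge transformations, $(g,A,\phi)$ converges smoothly on compact sets.

**Theorem 1.1.**

(a) *Every string is isomorphic to a string on $\mathbb C$ that has data $(P,\Lambda)$ of some degree $N$, with $1\le N\le 1/a$.*

(b) *Let $aN<1$. Every $(P,\Lambda)\in\mathcal P_N\times(0,\infty)$ is the data of exactly one string, up to gauge equivalence.*

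(c) *Let $aN=1$ and let $P$ be non-exceptional. Up to gauge equivalence, there is exactly one string with data $(P,\Lambda)$ if $\Lambda>2N$, and there is none if $\Lambda\le 2N$.*

(d) *Let $P=(z-p)^N\mathbf e$ be exceptional. Strings with data $(P,\Lambda)$ exist if and only if $\Lambda=2N$. Up to gauge equivalence they are rotationally symmetric about $p$, and they form one orbit under the dilations centered at $p$.*

(e) *The data map is a homeomorphism from $\mathcal M_N$, with the compact convergence topology, onto the open subset of $(\mathcal P_N/U(1))\times(0,\infty)$ described in (b) or (c). Thus $\mathcal M_N$, when non-empty, is a smooth manifold of dimension $2n(N+1)-1$. The string depends smoothly on its data.*

The coordinate on $\mathbb C$ is unique up to $z\mapsto\alpha z+\beta$, and this change multiplies $\Lambda$ by $|\alpha|^{2-2aN}$. So the theorem has the following consequence.

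**Corollary 1.2.** *If $n=1$ and $aN<1$, the isomorphism classes of strings of degree $N$ correspond bijectively to the points of $\operatorname{Sym}^N\mathbb C$ modulo translations and rotations. If $aN=1$, then for every $n$ the cylinder at infinity has circumference at least $2\pi\sqrt{2N}$, with equality exactly for the exceptional strings.*

**Remark 1.3.** The following was known for $n=1$. Yang [19], [20, Chapter 10] identified $aN\le1$ as the condition for completeness of the solutions with $|\phi|\to1$. He constructed such solutions with prescribed zeros for a large scale parameter, assuming in the critical case that the zeros do not all coincide. Han and Sohn [10] extended the subcritical existence theorem to all values of the parameter. Rotationally symmetric solutions, including those in (d), were studied as solutions of an ODE in [5, 11, 20].

We claim no novelty for these existence statements, although our argument reproves them. The new assertions are uniqueness, the sharp threshold in (c), the symmetry in (d), the classification without asymptotic assumptions, the description of the moduli space, and the extension of all of these to $n>1$.

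**Remark 1.4.** For $n=1$, the function $u=\log|\phi|^2$ satisfies

$$
\Delta u=\Lambda|P|^{-2a}e^{a(1+u-e^u)}(e^u-1)+4\pi\sum_j\delta_{p_j},
$$

where the $p_j$ are the zeros of $P$. The nonlinearity is not monotone, so the maximum principle does not give uniqueness.

We use instead the idea by which Venugopalan and Xu [17] construct charts on the moduli space of affine vortices. The Higgs field makes the relevant operator massive at infinity, and hence invertible on weighted spaces. Uniform decay then turns convergence on compact sets into convergence in the weighted norm; see [17, Propositions 3.7 and 7.2]. Our Lemmas 2.2 and 2.4 carry out these two steps when the metric is itself an unknown.

In [17] regularity is a hypothesis. Here a Bochner inequality shows that every non-exceptional solution is regular. Together with an a priori bound, this makes the space of solutions a covering of a parameter space, and we count the sheets where gravity is switched off.

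There is a parallel theory on the sphere, where $aN=2$. It is governed by stability of the divisor [19, 2, 8], and uniqueness was proved in [3] by convexity on the space of Kähler potentials. Our Bochner inequality is a non-compact counterpart of the infinitesimal form of that convexity, and its proof is modelled on the eigenvalue estimates of Lichnerowicz and Reilly [15]. A continuity method in the coupling constant is used in [2, 8]. Proving uniqueness by following such a path backwards is an idea of Bando and Mabuchi [4].

Section 2 sets up the scalar equation and the weighted spaces. Section 3 deduces Theorem 1.1 from three propositions, which are proved in Sections 4–6. The exceptional case is treated in Appendix A.

## 2. Preliminaries

### 2.1. Vortices in a holomorphic trivialization

Write $\Delta=\partial_x^2+\partial_y^2$ and $g=e^\eta|dz|^2$, so that $\Delta_g=e^{-\eta}\Delta$ and $2K_g=-\Delta_g\eta$. Suppose that $\phi$ is given by an entire map $P$ in a holomorphic trivialization in which the Hermitian metric is $e^{-\psi}$. Put

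$$
S=|\phi|^2=|P|^2e^{-\psi},\qquad B=1-S,\qquad E=2|\nabla_A\phi|^2=4e^{-\eta-\psi}|P'-\psi_zP|^2 .
$$

The second equation of (1.1) reads

$$
\Delta\psi=\nu,\qquad \nu:=Be^\eta. \tag{2.1}
$$

When it holds, differentiating $S$ gives $\Delta_gS=E-SB$. Hence

$$
(-\Delta_g+S)B=E,\qquad E+B^2=B+\Delta_gS. \tag{2.2}
$$

The third equation of (1.1) is $2K_g=a(E+B^2)$. The Cauchy–Schwarz inequality gives

$$
|\nabla S|_g^2\le SE. \tag{2.3}
$$

Where $P\neq0$, equality holds in (2.3) only if $P'$ is a multiple of $P$.

We use two elementary facts about the plane. First, if $f$ is smooth and bounded, there are radii $r_j\to\infty$ with

$$
\int_{|z|<r_j}\Delta f\to0. \tag{2.4}
$$

This follows from the mean value theorem, applied to the circular mean of $f$ as a function of $\log r$. Second, there are compactly supported cut-off functions $0\le\chi_j\le1$, equal to $1$ for $|z|\le j$, with $\int|\nabla\chi_j|^2\to0$. This integral is the same for all conformal metrics.

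### 2.2. Logarithmic potentials

For a smooth integrable function $\nu$ put

$$
\psi_\nu(z)=\frac1{2\pi}\int_{\mathbb C}\log\frac{|z-y|}{1+|y|}\,\nu(y)\,d^2y .
$$

Then $\Delta\psi_\nu=\nu$ and

$$
|\nabla\psi_\nu(z)|\le\frac1{2\pi}\int\frac{|\nu(y)|}{|z-y|}\,d^2y. \tag{2.5}
$$

If $\nu\ge0$ and $\int\nu=2\pi m$, then

$$
\psi_\nu(z)\le m\log(1+|z|). \tag{2.6}
$$

**Lemma 2.1.** *Let $\nu_k$ be bounded in $L^1(\mathbb C)$. If $\nu_k$ is bounded in $L^p_{\rm loc}$ for some $p>1$, then $\psi_{\nu_k}$ is locally uniformly bounded. If $\nu_k$ is locally uniformly bounded, so is $\nabla\psi_{\nu_k}$. If $\nu_k\to0$ locally uniformly, then $\psi_{\nu_k}\to0$ in $C^1_{\rm loc}$.*

*Proof.* The kernel and its $z$-gradient tend to zero as $|y|\to\infty$, locally uniformly in $z$. Locally, the kernel lies in $L^{p'}$ for every $p'<\infty$, and its gradient lies in $L^1$. ∎

### 2.3. The scalar equation

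Fix $N\ge1$ with $aN\le1$. Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and

$$
\omega=\langle z\rangle^{-2aN},\qquad \sigma=\Delta\log\langle z\rangle^{2N}=4N\langle z\rangle^{-4},\qquad q=|P|^2\langle z\rangle^{-2N}.
$$

Note that $\omega\ge\langle z\rangle^{-2}$ and that $q=1+O(|z|^{-1})$ for $P\in\mathcal P_N$.

A **parameter** is a triple $\tau=(P,\Lambda,b)\in\mathcal P_N\times(0,\infty)\times[0,a]$. Given $\tau$ and a function $v$, define

$$
\psi=2N\log\langle z\rangle-v,\qquad S=qe^v,\qquad e^\eta=\Lambda\,\omega\,e^{b(1+v-S)} . \tag{2.7}
$$

Equation (2.1) becomes

$$
\sigma-\Delta v=\Lambda\,\omega\,e^{b(1+v-qe^v)}(1-qe^v). \tag{2.8}
$$

Let $Z(\tau)$ be the set of bounded smooth solutions of (2.8). For $v\in Z(\tau)$ the metric $g=e^\eta|dz|^2$ is comparable to $\omega|dz|^2$, so it is complete. By (2.2), (2.7) and (2.8), its curvature is

$$
2K_g=b(E+B^2)+(a-b)\,\sigma e^{-\eta}\ \ge0. \tag{2.9}
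$$

Thus $b=a$ gives solutions of (1.1), while $b=0$ gives vortices on a fixed surface. The linearization of (2.8), divided by $e^\eta$, is

$$
\mathcal L_v=-\Delta_g+S-bB^2 .
$$

We call $\tau$ **regular** unless $b=a$ and $P$ is exceptional. Equivalently, $bm<1$ whenever $P$ vanishes to order $m$ at a point.

### 2.4. Weighted spaces

For $0<\delta\le1$, let $X_\delta$ be the space of continuous functions for which $\|f\|_\delta=\sup\langle z\rangle^\delta|f|$ is finite. Let

$$
D_\delta=\{v\in X_\delta:\ \omega^{-1}\Delta v\in X_\delta\},
$$

with the graph norm. Bounded sets of $D_\delta$ are bounded in $W^{2,p}_{\rm loc}$ for all $p<\infty$. Hence multiplication by a continuous function that tends to zero at infinity is a compact operator $D_\delta\to X_\delta$.

**Lemma 2.2.** *Let $\mu\ge\mu_0>0$ be bounded and continuous, and let $0<\delta\le\min(1,\mu_0/4)$. If $v$ is bounded and $(-\omega^{-1}\Delta+\mu)v=\xi\in X_\delta$, then $\|v\|_\delta\le2\mu_0^{-1}\|\xi\|_\delta$. Moreover, $-\omega^{-1}\Delta+\mu:D_\delta\to X_\delta$ is an isomorphism.*

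*Proof.* For $|s|\le1$ we have $\Delta\langle z\rangle^s=s(2+s|z|^2)\langle z\rangle^{s-4}$, so $|\Delta\langle z\rangle^s|\le2|s|\,\omega\langle z\rangle^s$. Therefore

$$
(-\omega^{-1}\Delta+\mu)\langle z\rangle^{\pm\delta}\ge\tfrac12\mu_0\langle z\rangle^{\pm\delta}.
$$

The maximum principle on large discs gives $|v|\le2\mu_0^{-1}\|\xi\|_\delta\langle z\rangle^{-\delta}+\epsilon\langle z\rangle^\delta$ for every $\epsilon>0$. This proves the estimate. For surjectivity, solve the Dirichlet problem with zero boundary values on large discs. The solutions obey the same bound, so a subsequence converges. ∎

**Lemma 2.3.** *Let $v\in Z(\tau)$.*

(a) *There are $\delta,C>0$ with $\|v\|_{D_\delta}\le C$. They can be chosen uniformly when $\sup|v|$ is bounded and $\tau$ ranges over a compact set.*

(b) *$B\ge0$, and $\int B\,dA_g=\int(E+B^2)\,dA_g=4\pi N$.*

(c) *There is a constant $c(v)$ with $v=2N\log\langle z\rangle-\psi_\nu+c(v)$. Moreover $v\ge c(v)-N\log2$.*

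*Proof.* (a) Since $B=(1-q)e^v-(e^v-1)$, equation (2.8) takes the form $(-\omega^{-1}\Delta+\mu)v=\xi$, where

$$
\mu=\Lambda e^{b(1+v-S)}\frac{e^v-1}{v},\qquad \xi=\Lambda e^{b(1+v-S)}(1-q)e^v-\frac\sigma\omega .
$$

The function $\mu$ lies between two positive constants, and $|\xi|\le C\langle z\rangle^{-1}$. Apply Lemma 2.2.

(b) By (a), $B\to0$ at infinity. A negative minimum of $B$ would contradict the first identity of (2.2). Next apply (2.4) to $v$, using $\int\sigma=4\pi N$. Then apply it to $S$, using the second identity of (2.2).

(c) The function $\psi-\psi_\nu$ is harmonic. By (2.6) with $m=2N$ it is bounded below, so it is constant. The lower bound for $v$ follows from (2.6) and $2\langle z\rangle^2\ge(1+|z|)^2$. ∎

The next lemma passes from compact sets to the weighted norm.

**Lemma 2.4.** *Let $\tau_k\to\tau$ be parameters, and let $v_k\in Z(\tau_k)$ be locally uniformly bounded. Then a subsequence converges to an element of $Z(\tau)$, both in $C^\infty_{\rm loc}$ and in $D_\delta$ for all small $\delta>0$.*

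*Proof.* The densities $\nu_k$ are locally uniformly bounded and have integral $4\pi N$. By Lemma 2.1 and Lemma 2.3(c), the constants $c(v_k)$ are bounded. Hence $v_k$ has a uniform lower bound on all of $\mathbb C$. Outside a fixed disc $q_k\ge\frac12$, so $S_k\le1$ gives $v_k\le\log2$ there.

Lemma 2.3(a) now bounds $v_k$ in some $D_{\delta_0}$. By elliptic regularity, a subsequence converges in $C^\infty_{\rm loc}$ to some $v\in Z(\tau)$. For $\delta<\delta_0$, the functions $\langle z\rangle^\delta(v_k-v)$ and $\langle z\rangle^\delta\omega^{-1}\Delta(v_k-v)$ are $O(\langle z\rangle^{\delta-\delta_0})$ uniformly in $k$. So they tend to zero uniformly. ∎

## 3. Proof of Main Theorem

The proof rests on three propositions. The first reduces the problem to (2.8).

**Proposition 3.1.** *Every string is conformally equivalent to $\mathbb C$. In any global holomorphic coordinate, it arises by (2.7) from some $v\in Z(P,\Lambda,a)$, where $P\in\mathcal P_N$ and $1\le N\le1/a$.*

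By Lemma 2.3(a), the string defined by $v\in Z(P,\Lambda,a)$ has data $(P,\Lambda)$. So Proposition 3.1 proves Theorem 1.1(a). Since $S=qe^v$ is gauge invariant, the proposition also identifies $Z(P,\Lambda,a)$ with the set of gauge equivalence classes of strings with data $(P,\Lambda)$.

The second proposition says that regular parameters have only nondegenerate solutions.

**Proposition 3.2.** *Let $v\in Z(P,\Lambda,b)$, and let $w\not\equiv0$ be a bounded smooth solution of $\mathcal L_vw=0$. Then $b=a$, the polynomial $P=(z-p)^N\mathbf e$ is exceptional, and $w(p)\ne0$.*

The third is an a priori bound. We allow $\Lambda=0$ in the limit, with the same definition of regularity.

**Proposition 3.3.** *Let $v_k\in Z(P_k,\Lambda_k,b_k)$, and suppose that $(P_k,\Lambda_k,b_k)$ converges to a regular triple $(P,\Lambda,b)$ with $\Lambda\ge0$. Assume that $\Lambda>0$ if $aN<1$, and that $\Lambda\ne2bN^2$ if $aN=1$. Then $\Lambda>0$, and $v_k$ is locally uniformly bounded.*

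### 3.1. Constructing the local charts

**Lemma 3.4.** *Let $\tau$ be regular and let $v\in Z(\tau)$. For every small $\delta>0$, the solutions of (2.8) near $(\tau,v)$ form the graph of a smooth map from a neighborhood of $\tau$ to $D_\delta$.*

*Proof.* Consider

$$
\mathcal F(\tau,v)=\omega^{-1}(\sigma-\Delta v)-\Lambda e^{b(1+v-qe^v)}(1-qe^v).
$$

The map $P\mapsto q-1\in X_\delta$ is smooth, and $X_\delta$ is a Banach algebra. So $\mathcal F$ is a smooth map into $X_\delta$ for $v\in D_\delta$. Its zeros are smooth functions by elliptic regularity. At the given solution,

$$
D_v\mathcal F=\omega^{-1}e^\eta\mathcal L_v=-\omega^{-1}\Delta+\Lambda+\epsilon(z),
$$

where $\epsilon(z)\to0$ at infinity. By Lemma 2.2, this is a compact perturbation of an isomorphism $D_\delta\to X_\delta$. It is injective by Proposition 3.2, hence invertible. The implicit function theorem applies. ∎

By local uniqueness, the branches obtained for two values of $\delta$ agree near $\tau$.

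### 3.2. Counting the solutions

Let $\mathcal T$ be the open set of regular parameters, from which we remove those with $\Lambda=2bN^2$ when $aN=1$.

**Lemma 3.5.** *The number $\#Z(\tau)$ is finite and locally constant on $\mathcal T$.*

*Proof.* Let $\tau_k\to\tau\in\mathcal T$ and $v_k\in Z(\tau_k)$. By Proposition 3.3 and Lemma 2.4, a subsequence converges in some $D_\delta$ to an element $v\in Z(\tau)$. By Lemma 3.4, that subsequence eventually lies on the branch through $v$.

Taking $\tau_k=\tau$ shows that $Z(\tau)$ is finite. The branches through its elements are distinct near $\tau$. The same argument shows that they contain all solutions with parameters near $\tau$. ∎

**Lemma 3.6.** *$\#Z(P,\Lambda,0)=1$ for all $P\in\mathcal P_N$ and $\Lambda>0$.*

*Proof.* The equation is $\Delta v=\sigma+\Lambda\omega(qe^v-1)$, whose right side is nondecreasing in $v$. The difference of two bounded solutions tends to zero by Lemma 2.3(a), so it vanishes by the maximum principle.

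For existence, choose a smooth compactly supported function $\nu_1$ with integral zero that equals $-\Lambda\omega$ near the zeros of $q$. Then $\psi_{\nu_1}$ is bounded. Away from a neighborhood of those zeros, $q$ has a positive lower bound. Hence $\psi_{\nu_1}+R$ is a supersolution for large constants $R$.

Since $\int\omega=\infty$, we can also choose a smooth compactly supported $\nu_2$ with $0\le\nu_2\le\frac12\Lambda\omega$ and $\int\nu_2=4\pi N$. Then $2N\log\langle z\rangle-\psi_{\nu_2}-R$ is bounded, and it is a subsolution for large $R$. It lies below the supersolution when $R$ is large enough. Solving between the two on an exhaustion by discs and passing to a limit gives a bounded solution. ∎

*Proof of Theorem 1.1(b) and (c).* Suppose either that $aN<1$, or that $aN=1$, $P$ is non-exceptional and $\Lambda>2N=2aN^2$. Then the segment $\{(P,\Lambda,b):0\le b\le a\}$ lies in $\mathcal T$. Lemmas 3.5 and 3.6 give $\#Z(P,\Lambda,a)=1$.

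Now let $aN=1$ and let $P$ be non-exceptional. By Lemma 3.5, $\#Z(P,\Lambda,a)$ is constant for $0<\Lambda<2N$. If this constant were positive, there would be solutions with $\Lambda_k\to0$, contrary to Proposition 3.3. So it is zero. Finally, a solution with $\Lambda=2N$ would persist for slightly smaller $\Lambda$ by Lemma 3.4. Hence there is none. ∎

### 3.3. Comparing the topologies

*Proof of Theorem 1.1(e).* By Lemma 3.4 and uniqueness, $v$ depends smoothly on $(P,\Lambda)$, locally as a map into some $D_\delta$. By elliptic regularity it also depends smoothly as a map into $C^\infty_{\rm loc}$. In a unitary frame the string is given by (2.7) together with

$$
\phi=Pe^{-\psi/2},\qquad A=\tfrac12(\bar\partial\psi-\partial\psi).
$$

So convergence of the data implies compact convergence.

Conversely, let strings with data $(P_k,\Lambda_k)$ converge on compact sets to a string with data $(P,\Lambda)$, all of degree $N$. The densities $\nu_k$ are gauge invariant and converge locally uniformly to $\nu$. Lemma 2.1, applied to $\nu_k-\nu$, gives $\psi_{\nu_k}\to\psi_\nu$ locally uniformly.

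Put $Q_k=e^{c(v_k)/2}P_k$ and $Q=e^{c(v)/2}P$. By Lemma 2.3(c),

$$
|Q_k|^2=S_ke^{\psi_{\nu_k}}\to|Q|^2
$$

locally uniformly. Hence the polynomials $Q_k$ form a bounded sequence, and every limit point $\tilde Q$ satisfies $|\tilde Q|=|Q|$. Away from the zeros of $Q$, the gauge invariant maps $[\phi_k]=[Q_k]$ into $\mathbb{CP}^{n-1}$ converge to $[Q]$. So $\tilde Q$ is $Q$ times a holomorphic function of modulus one, which must be constant.

Thus $c(v_k)\to c(v)$, and $P_k\to P$ modulo phases. It follows that $v_k\to v$ locally uniformly. The formula for $e^\eta$ in (2.7), evaluated at one point, then gives $\Lambda_k\to\Lambda$. By Lemma 2.4, the convergence of $v_k$ also holds in the weighted norm. ∎

Part (d) is proved in Appendix A.

## 4. Proof of Proposition 3.1

The third equation of (1.1) gives $K_g\ge0$. We use the following classical theorem of Cohn-Vossen, Blanc–Fiala and Huber [6, 12]: *a complete, non-compact, oriented, non-flat surface of nonnegative curvature is conformally equivalent to $\mathbb C$, and its total curvature is at most $2\pi$.* So we may take $M=\mathbb C$ and use the notation of Section 2.1. In particular $B\in L^2(g)$.

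**Step 1: $|\phi|\le1$.** Let $B_-=\max(-B,0)$. We have $S\ge1$ on its support. Multiplying the first identity of (2.2) by $\chi^2B_-$, for a compactly supported $\chi$, gives

$$
\int\big(|\nabla(\chi B_-)|_g^2+\chi^2B_-^2\big)\,dA_g\le\int|\nabla\chi|_g^2B_-^2\,dA_g .
$$

By completeness, we can let $\chi$ increase to $1$ with $\sup|\nabla\chi|_g\to0$. Hence $B_-=0$.

**Step 2: the Higgs field is polynomial.** We have $\nu\ge0$ and $2K_ge^\eta=a(\nu+\Delta S)$. Applying (2.4) to $S$ shows that $\int\nu=2\pi m$ is finite, with

$$
\pi am=\int K_g\,dA_g\in(0,2\pi]. \tag{4.1}
$$

The holomorphic line bundle $L$ is trivial, and in any trivialization $\psi-\psi_\nu$ is harmonic. So we can choose the trivialization to make $\psi=\psi_\nu$.

In this trivialization $\phi$ is an entire map $Q$. By (2.6), $|Q|^2\le e^{\psi_\nu}\le(1+|z|)^m$. Moreover $Q\not\equiv0$, since otherwise $K_g=a/2$ and $M$ would be compact. Thus $Q$ is a nonzero polynomial of some degree $N\le m/2$.

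**Step 3: the metric.** The function $\eta+a(\psi_\nu+S)$ is harmonic. Write it as $2\operatorname{Re}\Gamma$ with $\Gamma$ entire. Since $\psi_\nu$ is continuous and $\psi_\nu\ge\log|Q|^2$, it is bounded below. Therefore $g\le C|e^\Gamma dz|^2$, and the flat metric $|e^\Gamma dz|^2$ is complete.

A primitive of $e^\Gamma$ is a local isometry from this complete surface to the Euclidean plane. It is thus a covering map, hence a biholomorphism, hence affine. So $\Gamma$ is constant. Using (2.6) and (4.1), we obtain

$$
e^\eta=\text{const}\cdot e^{-a\psi_\nu-aS}\ \ge\ C^{-1}(1+|z|)^{-2}. \tag{4.2}
$$

**Step 4: $m=2N$.** Suppose that $m>2N$. The mean of $\psi_\nu$ on $|z|=r$ is $(m+o(1))\log r$, because $\int\nu=2\pi m$. So the nonnegative function $m\log(1+r)-\psi_\nu$ has mean $o(\log r)$ on this circle.

Hence $\psi_\nu\ge(m-o(1))\log r$ on at least half of the circle. There $S\le Cr^{2N-m+o(1)}$, so $B\ge\frac12$ for large $r$. By (4.2) this forces $\int\nu=\infty$, a contradiction. Thus $m=2N$, and (4.1) gives $1\le N\le1/a$.

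Finally, write $Q=e^{c/2}P$ with $P\in\mathcal P_N$, and put $v=2N\log\langle z\rangle-\psi_\nu+c$. Then $S=qe^v$. The function $v$ is bounded below by (2.6), and it is bounded above because $S\le1$ and $q\to1$. Equation (4.2) has the form (2.7), with $b=a$ and some $\Lambda>0$. Hence $v\in Z(P,\Lambda,a)$. ∎

## 5. Proof of Proposition 3.2

In this section norms, gradients and integrals refer to $g$, unless they are marked as Euclidean. We first show that $\mathcal L_v$ is nonnegative, and then examine the case of equality.

### 5.1. A Bochner inequality

**Lemma 5.1.** *Let $v\in Z(P,\Lambda,b)$, and let $w$ be a bounded smooth function for which the right side below is finite. Then*

$$
b\int B^2w^2\le\int\big(|\nabla w|^2+Sw^2\big). \tag{5.1}
$$

*Proof.* The function $Bwe^\eta$ is bounded by $C\omega$, and it is integrable for the Euclidean measure by Lemma 2.3(b). Let $\zeta$ be its logarithmic potential, so that

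$$
\Delta_g\zeta=Bw .
$$

We claim that $|\nabla\zeta|$ is bounded. For $|z|\ge2$, split the integral (2.5) at $|z-y|=R$, where $R=\frac12|z|^{aN}\le\frac12|z|$. The inner part is at most $C|z|^{-2aN}R$, and the outer part is at most $C/R$. So the Euclidean gradient of $\zeta$ is $O(|z|^{-aN})$. Since $e^\eta$ is comparable to $\omega$, the claim follows.

Define

$$
I_0=\int B^2w^2,\qquad I_1=\int\big(|\nabla w|^2+Sw^2\big),\qquad I_2=\int(B^2+E)\,|\nabla\zeta|^2 .
$$

All three are finite. Multiplying Bochner's formula for $\zeta$ by $\chi_j^2$ and integrating gives

$$
\int\chi_j^2\big(|\nabla^2\zeta|^2+K_g|\nabla\zeta|^2-(\Delta_g\zeta)^2\big)
=2\int\chi_j\big(\Delta_g\zeta\,\langle\nabla\zeta,\nabla\chi_j\rangle-\nabla^2\zeta(\nabla\zeta,\nabla\chi_j)\big).
$$

The right side is at most $C\|\chi_j\nabla^2\zeta\|_{L^2}\|\nabla\chi_j\|_{L^2}$ in absolute value. Since $K_g\ge0$, it follows first that $\nabla^2\zeta\in L^2$, and then that the right side tends to zero.

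Let $\nabla_0^2\zeta$ be the trace-free Hessian, so that $|\nabla^2\zeta|^2=|\nabla_0^2\zeta|^2+\frac12(\Delta_g\zeta)^2$. By (2.9), the limiting identity is

$$
I_0=bI_2+2\int|\nabla_0^2\zeta|^2+(a-b)\int\sigma e^{-\eta}|\nabla\zeta|^2\ \ge\ bI_2. \tag{5.2}
$$

On the other hand, integrate $I_0=\int Bw\,\Delta_g\zeta$ by parts against $\chi_j$. The error is at most $C\|Bw\|_{L^2}\|\nabla\chi_j\|_{L^2}$, which tends to zero. Using $\nabla B=-\nabla S$ and (2.3), we get

$$
\begin{aligned}
I_0&=\int\langle -B\nabla w+w\nabla S,\ \nabla\zeta\rangle
\ \le\ \int\big(B|\nabla w|+|w|\,|\nabla S|\big)|\nabla\zeta|\\
&\le\int\big(B|\nabla w|+|w|\sqrt{SE}\big)|\nabla\zeta|
\ \le\ \sqrt{I_1I_2}.
\end{aligned}\tag{5.3}
$$

The last step is the Cauchy–Schwarz inequality for the $\mathbb R^2$-valued functions $(|\nabla w|,\sqrt S\,|w|)$ and $(B,\sqrt E)\,|\nabla\zeta|$. Together, (5.2) and (5.3) give $bI_0^2\le I_1I_0$, which proves (5.1). ∎

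### 5.2. The case of equality

Let $w\not\equiv0$ be bounded, with $\mathcal L_vw=0$. Testing against $\chi_j^2w$ gives

$$
\int\big(|\nabla(\chi_jw)|^2+S\chi_j^2w^2\big)=b\int B^2\chi_j^2w^2+\int w^2|\nabla\chi_j|^2 .
$$

By Fatou's lemma, $I_1\le bI_0<\infty$. Lemma 5.1 now gives $I_1=bI_0$. This number is positive, because $S$ has only finitely many zeros. Thus

$$
I_0^2\le I_1I_2=bI_0I_2\le I_0^2,
$$

and equality holds throughout (5.2) and (5.3).

Equality in (5.2) gives $b=a$, since $\nabla\zeta\not\equiv0$. It also gives $\nabla_0^2\zeta=0$. This means that $\nabla\zeta=h\,\partial_z+\bar h\,\partial_{\bar z}$ for an entire function $h\not\equiv0$. Since $|\nabla\zeta|=e^{\eta/2}|h|$ is bounded, $h$ is a polynomial with

$$
\deg h\le aN\le1. \tag{5.4}
$$

Equality in the middle step of (5.3) forces equality in (2.3) on the non-empty open set where $w\nabla\zeta\ne0$. So $P'$ is a multiple of $P$ on an open set. Therefore $P=P_0\mathbf e$ for a scalar polynomial $P_0$ of degree $N$ and a unit vector $\mathbf e$.

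In the last step of (5.3), the two functions are proportional, with ratio $\sqrt{I_1/I_2}=a$. Their second components give $\sqrt S\,|w|=a\sqrt E\,|\nabla\zeta|$. That is,

$$
|P_0|\,|w|=2a\,|h|\,|P_0'-\psi_zP_0| . \tag{5.5}
$$

At a zero of $P_0$ of order $m$, the last factor in (5.5) vanishes to order exactly $m-1$. Since $w$ is bounded, $h$ must vanish there.

By (5.4), it follows that $P_0$ has a single zero $p$, that $h=h_1(z-p)$ with $h_1\neq0$, and that $aN=1$. So $P$ is exceptional. Letting $z\to p$ in (5.5) gives $|w(p)|=2aN|h_1|\ne0$. ∎

## 6. Proof of Proposition 3.3

For $u\le0$ put

$$
f_b(u)=e^{b(1+u-e^u)}(1-e^u),\qquad G_b(u)=\int_u^0f_b(u')\,du' .
$$

Then $0\le f_b\le1$. For $b>0$ we have $G_b(u)=b^{-1}\big(1-e^{b(1+u-e^u)}\big)$, while $G_0(u)=e^u-1-u$. Write $u_k=\log S_k\le0$ and $c_k=c(v_k)$. Constants denoted $C$ are independent of $k$.

### 6.1. Local bounds

By (2.7), away from the zeros of $P_k$,

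$$
\nu_k=\Lambda_k\,\omega\,q_k^{-b_k}f_{b_k}(u_k).
$$

Since the limit is regular, we can fix $p>1$ such that $bmp<1$ for every order of vanishing $m$ of $P$.

At any point $z_0$, some component of $P$ vanishes to exactly the same order $m\geq 0$ as $P$. By Hurwitz's theorem, for large $k$ there are points $z_{k,j}$ such that

$$
|P_k|\ge C^{-1}\prod_{j=1}^m|z-z_{k,j}|
$$

on a fixed neighborhood of $z_0$. By the inequality of arithmetic and geometric means, the integrals of $|P_k|^{-2b_kp}$ over this neighborhood are bounded. Thus $\nu_k$ is bounded in $L^p_{\rm loc}$.

By Lemma 2.1 and Lemma 2.3(c), the functions $v_k-c_k$ are locally uniformly bounded. Evaluating $S_k\le1$ at a point where $P\ne0$ gives $c_k\le C$. So $v_k$ is locally bounded above. By (2.7), $\nu_k$ is then locally uniformly bounded, and by Lemma 2.1 so is $\nabla v_k$.

Suppose that $c_k$ is bounded. Then $v_k$ is locally uniformly bounded. If $\Lambda$ were zero, we would have $\nu_k\to0$ locally uniformly. By Lemma 2.1, a subsequence of $S_k=e^{c_k}|P_k|^2e^{-\psi_{\nu_k}}$ would then converge to a positive multiple of $|P|^2$. This contradicts $S_k\le1$, so $\Lambda>0$.

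It remains to exclude a subsequence with $c_k\to-\infty$. From now on we assume that $c_k\to-\infty$.

### 6.2. A Pohozaev identity on the end

Write $z=e^{t+i\theta}$ and $\gamma=1-aN\geq 0$. Choose $T_0>0$ such that $\frac12\le q_k\le2$ for $t\ge T_0$ and all $k$. In this region

$$
(\partial_t^2+\partial_\theta^2)u_k=s_k-\rho_kf_{b_k}(u_k),
$$

where

$$
s_k=|z|^2\Delta\log|P_k|^2,\qquad\rho_k=\Lambda_k|z|^2\omega\,q_k^{-b_k}.
$$

The functions $\log q_k$ and $\log|z^{-N}P_k|^2$ are smooth in $1/z$, with uniform bounds, and they vanish at infinity. Hence, uniformly in $k$,

$$
s_k=O(e^{-2t}),\qquad \rho_k=\Lambda_ke^{2\gamma t}\big(1+O(e^{-t})\big),\qquad\partial_t\rho_k=\rho_k\big(2\gamma+O(e^{-t})\big). \tag{6.1}
$$

If $\gamma>0$, we enlarge $T_0$ so that $\partial_t\rho_k\ge0$ for $t\ge T_0$.

Let $\oint$ denote the mean over $\theta$, and define

$$
H_k(t)=\oint\Big(\tfrac12(\partial_tu_k)^2-\tfrac12(\partial_\theta u_k)^2-\rho_kG_{b_k}(u_k)\Big).
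$$

Differentiating and integrating by parts in $\theta$ gives

$$
H_k'=\oint\big(s_k\,\partial_tu_k-(\partial_t\rho_k)\,G_{b_k}(u_k)\big). \tag{6.2}
$$

For each fixed $k$, the function $H_k$ is integrable near infinity. Indeed, $u_k$ is bounded on the end and has integrable Laplacian, so a cut-off argument shows that it has finite Dirichlet integral there. Also $G_{b_k}(u_k)$ is at most a constant, depending on $k$, times $f_{b_k}(u_k)$, and $\rho_kf_{b_k}(u_k)\,dt\,d\theta=\nu_k\,d^2z$ has finite mass. So $H_k$ tends to zero along some sequence $t\to\infty$.

We next bound the two terms of (6.2) uniformly in $k$. The integral of $|z|^{-1}|z-y|^{-1}$ over an annulus $r\le|z|\le er$ is bounded independently of $r$ and $y$. Since $\nabla u_k=\nabla\log|P_k|^2-\nabla\psi_{\nu_k}$, estimate (2.5) gives

$$
\int_T^{T+1}\oint|\partial_tu_k|\,dt\le C\qquad(T\ge T_0).
$$

By Lemma 2.3(c), $u_k\ge c_k-(N+1)\log2$ on the end. Therefore

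$$
G_{b_k}(u_k)\le\Theta_k:=G_{b_k}\big(c_k-(N+1)\log2\big).
$$

Since $c_k\to-\infty$, we have $\Theta_k\to1/b$ if $b>0$, and $\Theta_k\to\infty$ if $b=0$.

Integrating (6.2) from $T$ to infinity and using (6.1), we obtain

$$
H_k(T)\ge-Ce^{-T}(1+\Theta_k), \tag{6.3}
$$

$$
|H_k(T)|\le Ce^{-T}(1+\Theta_k)\qquad\text{if }\gamma=0. \tag{6.4}
$$

Here $C$ is independent of both $k$ and $T\ge T_0$.

### 6.3. Conclusion

Suppose first that $b=0$. In both cases of the hypothesis we then have $\Lambda>0$, so $\rho_k\ge\Lambda/8$ on the end for large $k$. By Section 6.1, both $\nabla u_k$ and $u_k-c_k$ are bounded on the circle $t=T$, by a constant depending on $T$. Since $|G_{b_k}'|\le1$, this gives

$$
H_k(T)\le C(T)-\tfrac18\Lambda\,\Theta_k .
$$

Fix $T$ so large that the constant in (6.3) satisfies $Ce^{-T}<\Lambda/8$. Letting $k\to\infty$ contradicts (6.3).

Suppose now that $b>0$. Since $v_k\to-\infty$ locally uniformly, (2.7) shows that $\nu_k\to0$ locally uniformly. By Lemma 2.1, $\nabla u_k\to\nabla\log|P|^2$ on the circle $t=T$. On this circle we also have $G_{b_k}(u_k)\to1/b$. Hence

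$$
\lim_{k\to\infty}H_k(T)=2N^2+O(e^{-T})-\frac\Lambda b\,e^{2\gamma T}\big(1+O(e^{-T})\big).
$$

If $\gamma>0$, then $\Lambda>0$ and the right side tends to $-\infty$ as $T\to\infty$. This contradicts (6.3). If $\gamma=0$, then (6.4) gives $\Lambda=2bN^2$, which is excluded by hypothesis. So $c_k$ is bounded, and the proposition follows from Section 6.1. ∎

## Appendix A. The exceptional strings

We prove Theorem 1.1(d). After a translation, we may assume that $P=z^N\mathbf e$, with $aN=1$. Let $v\in Z(P,\Lambda,a)$.

Equation (2.8) is now invariant under rotations, so $w=\partial_\theta v$ satisfies $\mathcal L_vw=0$. Both $v$ and $|z|^2\Delta v$ are bounded. Interior estimates in the coordinates $(t,\theta)$ therefore show that $w$ is bounded. Since $w(0)=0$, Proposition 3.2 gives $w\equiv0$. Thus $v$ is rotationally symmetric.

The function $u=\log S\le0$ depends only on $t=\log|z|$, and it satisfies

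$$
u''=-\Lambda f_a(u).
$$

It is concave and tends to $0$ as $t\to+\infty$. So $u'\ge0$ and $u'\to0$. Integrating once gives

$$
\tfrac12(u')^2=\Lambda\,G_a(u).
$$

As $t\to-\infty$, we have $u'\to2N$ and $G_a(u)\to1/a=N$. Hence $\Lambda=2N$, and

$$
u'=2N\big(1-e^{a(1+u-e^u)}\big)^{1/2}. \tag{A.1}
$$

The right side of (A.1) is bounded and Lipschitz on $u\le0$, and it vanishes only at $u=0$. So (A.1) has exactly one negative solution up to translation in $t$. This solution is defined on all of $\mathbb R$, and it increases from $-\infty$ to $0$. Translations in $t$ are dilations in $z$, which preserve the data. This proves uniqueness up to dilation.

Conversely, let $u$ be a negative solution of (A.1). As $t\to-\infty$ we have $u'-2N=O(e^{au})$, which decays exponentially, so $u-2Nt$ converges. Then $v=u-\log q$ is a bounded solution of (2.8) on $\mathbb C\setminus\{0\}$, with $\Lambda=2N$ and $b=a$. Its Laplacian is bounded near the origin, so the singularity is removable and $v$ is smooth. Thus $v\in Z(P,2N,a)$, which completes the proof of Theorem 1.1. ∎
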